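\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\let\subset\subseteq
\let\eps\varepsilon
\let\rho\varrho
\let\phi\varphi
\def\dcup{\mathbin{\dot\cup}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\operatorname{bw}}
\newcommand{\step}[1]{\smallskip\noindent{\sl #1}}

\title{Embedding into bipartite graphs with the optimal error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
B\"ottcher, Heinig, and Taraz proved that a large balanced bipartite graph on $2n$ vertices with minimum degree $(\frac12+\gamma)n$ contains all balanced bipartite graphs~$H$ on $2n$ vertices with maximum degree~$\Delta$ and bandwidth at most~$\beta n$, where $1/\beta$ is of tower type. We show that $\beta=(c\gamma)^{\Delta-1}$ suffices for all $\gamma$, $\Delta\ge2$, and~$n$, with an absolute constant $c>0$. Moreover, the bound~$\Delta$ is needed in only one colour class of~$H$, while the other may have degrees up to $c^\Delta n/\log n$. In this form both bounds are best possible up to the value of~$c$. The proof also extends the bipartite case of the bandwidth theorem to graphs of logarithmic maximum degree and polynomial bandwidth.
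\end{abstract}

\maketitle

\section{Introduction}

The bandwidth theorem, conjectured by Bollob\'as and Koml\'os and proved by B\"ottcher, Schacht, and Taraz~\cite{BST}, states that a large $n$-vertex graph with minimum degree $(\frac{r-1}r+\gamma)n$ contains every $r$-chromatic $n$-vertex graph of bounded maximum degree and sublinear bandwidth. The \emph{bandwidth} $\bw(H)$ is the least~$b$ for which the vertices of~$H$ can be labelled $1,2,\dots$ so that adjacent labels differ by at most~$b$.

A bipartite graph is \emph{balanced} if its colour classes have equal size. Moon and Moser~\cite{MM} showed that for balanced bipartite host graphs on $2n$ vertices a minimum degree of $\frac n2+1$ forces a Hamilton cycle. The corresponding bandwidth theorem reads as follows.

\begin{theorem}[B\"ottcher, Heinig, Taraz~\cite{BHT}]\label{thm:bht}
Given $\gamma>0$ and~$\Delta$, there is $\beta>0$ with the following property for all large~$n$. If $G$ and~$H$ are balanced bipartite graphs on $2n$ vertices with $\delta(G)\ge(\frac12+\gamma)n$, $\Delta(H)\le\Delta$, and $\bw(H)\le\beta n$, then $H\subset G$.
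\end{theorem}

The proof uses the regularity lemma. Hence $1/\beta$ is of tower type, and $\gamma$ and~$\Delta$ have to be essentially constant. In the other direction, it is noted in~\cite{BHT} that a construction of Abbasi~\cite{Abb} gives $\beta\le4\gamma$ for large~$\Delta$. This leaves open how far above $n/2$ the minimum degree really has to be.

We answer this question for a larger class of graphs~$H$. Call a bipartite graph $H=(X\dcup Y,F)$ \emph{$\Delta$-bounded} if all vertices in~$Y$ have degree at most~$\Delta$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that the following holds for all $\gamma>0$ and all integers $\Delta,n\ge2$. Let $G$ and~$H$ be balanced bipartite graphs on $2n$ vertices. If $\delta(G)\ge(\frac12+\gamma)n$ and $H$ is $\Delta$-bounded with
\[
\bw(H)\le(c\gamma)^{\Delta-1}n\qquad\text{and}\qquad\Delta(H)\le c^\Delta n/\log n\,,
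\]
then $G$ contains a copy of~$H$.
\end{theorem}

By the first two parts of the next theorem, both conditions on~$H$ are best possible up to the value of~$c$.

\begin{theorem}\label{thm:lower}
There is $\gamma_0>0$ such that for $0<\gamma\le\gamma_0$ and $\Delta\ge2$ there are balanced bipartite graphs $G$ and $H\not\subset G$ on $2n$ vertices with $\delta(G)\ge(\frac12+\gamma)n$, of each of the following kinds.
\begin{enumerate}[label={\rm(\alph*)},leftmargin=*]
\item For all $n\ge2$ with $\gamma^{\Delta-1}n\ge\log n$: $H$ is $\Delta$-bounded and $\bw(H)\le(10^4\gamma)^{\Delta-1}n$.
\item For all large $n$: $H$ is $\Delta$-bounded and $\bw(H),\Delta(H)\le5\Delta(\frac23)^\Delta n/\log n$.
\item For $\Delta\ge100$ and infinitely many $n$: $\Delta(H)\le\Delta$ and $\bw(H)\le\gamma^{\Delta/20}n$.
\end{enumerate}
\end{theorem}

Let us spell out two consequences. First, $\Delta(H)\le2\bw(H)$ always holds. So if $C$ is a large absolute constant and $C^\Delta\log n\le b\le C^{-\Delta}n/\log n$, then the minimum degree threshold for containing all balanced $\Delta$-bounded graphs of bandwidth at most~$b$ is
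\[
\frac n2+\Theta\Big(n\,(b/n)^{1/(\Delta-1)}\Big)\,,
\]
with implied constants independent of $n$, $b$, and~$\Delta$.

Second, Theorem~\ref{thm:bht} holds for $\Delta\ge2$ and all~$n$ with $\beta=(c'\gamma)^{\Delta-1}$, where $c'=(c/2)^4$. Indeed, if $H$ has an edge, then $n\ge1/\beta\ge(2/c)^{2\Delta}$, and so $\Delta\le c^\Delta n/\log n$. By part~(c), the best possible~$\beta$ in Theorem~\ref{thm:bht} is therefore $\gamma^{\Theta(\Delta)}$ for $\gamma\le\gamma_0$ and $\Delta\ge100$. We do not determine the constant in this last exponent.

Our method also applies to arbitrary host graphs.

\begin{corollary}\label{cor:dirac}
There is an absolute constant~$C$ such that for all $0<\gamma\le\frac12$ and $\Delta\ge2$, every $n$-vertex graph~$G$ with $\delta(G)\ge(\frac12+\gamma)n$ contains every $n$-vertex bipartite graph~$H$ with $\Delta(H)\le\Delta$ and $\bw(H)\le\gamma^{C\Delta}n$.
\end{corollary}

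It was asked in~\cite{BST} whether $\Delta$ may grow with~$n$ in the bandwidth theorem. B\"ottcher, Taraz, and W\"urfl~\cite{BTW} showed this for graphs of bounded arrangeability, and Lee~\cite{Lee1} obtained almost spanning embeddings of degenerate graphs. Without such assumptions, Lang and Sanhueza-Matamala~\cite{LS} found spanning blow-ups of cycles with clusters of order $\log n$, and Wang and Wei~\cite{WW} did so for powers of cycles. The passage from logarithmic to sublinear bandwidth is posed as an open problem in~\cite{LS}. Corollary~\ref{cor:dirac} achieves it for bipartite~$H$. For fixed~$\gamma$ it allows, for example, degrees of order $\log n$ together with bandwidth $n^{0.99}$.

For particular graphs~$H$ the exact threshold in bipartite hosts is known, see Czygrinow and Kierstead~\cite{CK} for ladders, and Zhao~\cite{Zhao} and Hladk\'y and Schacht~\cite{HS} for $K_{r,s}$-factors. Theorem~\ref{thm:main} does not recover these exact values. Knox and Treglown~\cite{KT} proved a bandwidth theorem for bipartite graphs of bounded degree in robust expanders, again with the regularity lemma.

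Section~\ref{sec:tools} introduces the tools that replace the regularity method. In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} from four lemmas, which are proved in Sections~\ref{sec:G}--\ref{sec:gel}. Section~\ref{sec:lower} contains the constructions for Theorem~\ref{thm:lower}.

\section{The anchor method}\label{sec:tools}

Throughout, $G=(A\dcup B,E)$ is the host graph and $H=(X\dcup Y,F)$ is the graph to be embedded. For a subset~$S$ of a colour class or of another specified ground set~$V$ we write $\|S\|:=|S|/|V|$. For a set or tuple~$\ba$ of vertices in~$A$ we denote by $N(\ba)$ its \emph{common} neighbourhood, which is~$B$ if $\ba$ is empty. In contrast, $N_H(W)$ is the \emph{union} of the neighbourhoods of the vertices in $W\subset V(H)$. Logarithms are natural. We use the inequalities of Chernoff, Hoeffding, and Azuma in their standard forms (see~\cite{JLR}).

An injection $\phi\colon X\to A$ assigns to each $y\in Y$ the \emph{candidate set} $C_y:=N(\phi(N_H(y)))$. It extends to an embedding of~$H$ if the candidate sets have distinct representatives. A subfamily that violates Hall's condition has more members than any of its sets has elements. This gives the following criterion.

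\begin{proposition}\label{prop:hall}
Finitely many nonempty finite sets $L_y$ with $\sum_y1/|L_y|\le1$ have distinct representatives.\qed
\end{proposition}

We will embed the neighbours of~$y$ into the neighbourhood of one or two random vertices, the \emph{anchors} of~$y$. The next lemma is the basic computation of dependent random choice (see~\cite{FS}). Weighting small candidate sets by their reciprocal size follows Lee's notion of defect~\cite{Lee2}.

\begin{lemma}[anchor lemma]\label{lem:anchor}
Fix $R\subset B$ and nonempty $D_1,\dots,D_k\subset A$. Suppose that on an event~$\cE$ we have random tuples $\ba\in D_1\times\dots\times D_k$ and $\bu\in(N(\ba)\cap R)^t$, and that $(\bu,\ba)$ takes each value with probability at most $\Lambda/\prod_i|D_i|$. Then for every function $g\ge0$,
\[
\Exp\big[\one_\cE\, g(|N(\ba)\cap R|)\big]\le\Lambda\max_{1\le z\le|R|}z^tg(z)\,.
\]
\end{lemma}

\begin{proof}
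A tuple $\ba$ with $|N(\ba)\cap R|=z$ occurs with at most $z^t$ tuples~$\bu$.
\end{proof}

\subsection{Sampling}

For large sets we will verify Hall's condition by sampling. A family~$\cC$ of subsets of~$V$ \emph{$\theta$-misses} $S\subset V$ if $\|C\cap S\|<\theta$ for some $C\in\cC$. Random objects $(\omega_i)_{i\in I}$, defined on an event~$\cE$, are \emph{$r$-dominated} by distributions $(\pi_i)_{i\in I}$ if at least nine tenths of the tuples $(i_1,\dots,i_r)\in I^r$ satisfy
\[
\Prob[\cE,\ \omega_{i_1}=w_1,\dots,\omega_{i_r}=w_r]\le2\pi_{i_1}(w_1)\cdots\pi_{i_r}(w_r)\qquad\text{for all }w_1,\dots,w_r\,.
\]
The following lemma uses a fingerprint argument in the style of Kleitman and Winston~\cite{KW}.

\begin{lemma}[sampling lemma]\label{lem:sample}
Let $0<\theta\le10^{-3}$, let $r=\lceil\theta^{-4}\rceil$, and let $h\ge0$ be non-increasing on $(-\infty,1]$. Let $(\cC_i)_{i\in I}$ be $r$-dominated by distributions~$\pi_i$ on families of at most $1/\theta$ subsets of~$V$. Suppose that under each~$\pi_i$ each $S\subset V$ is $\theta$-missed with probability at most $h(\|S\|)$. Then the probability that $\cE$ holds and some $S\subset V$ is $\theta^2$-missed by more than $(h(\|S\|-\theta)+3\theta)|I|$ of the~$\cC_i$ is at most~$3\theta$.
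\end{lemma}

\begin{proof}
First consider $r$ independent families, each drawn from some~$\pi_i$, and index their members by pairs in $[r]\times[\lfloor1/\theta\rfloor]$. For a set~$J$ of at most $1/\theta$ pairs let $S_J$ be the complement of the union of the members indexed by~$J$. Condition on the families that occur in~$J$. By Hoeffding's inequality, with probability at least $1-e^{-2\theta^2r}$ at most $(h(\|S_J\|)+\theta)r$ of the other families $\theta$-miss~$S_J$. There are at most $\theta^{-6/\theta}$ sets~$J$, so with probability at least $1-\theta$ this holds for all of them.

Assume that it does, and let $S\subset V$. Among the members~$C$ with $\|C\cap S\|<\theta^2$, keep selecting one that covers at least $\theta|V|$ new elements, for as long as possible. This yields a set~$J$ with $|J|\le1/\theta$ and $\|S_J\|\ge\|S\|-\theta$ such that every family that $\theta^2$-misses~$S$ also $\theta$-misses~$S_J$. Thus with probability at least $1-\theta$,
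\begin{equation}\label{eq:sample}
\text{each $S$ is $\theta^2$-missed by at most $(h(\|S\|-\theta)+2\theta)r$ of the $r$ families.}
\end{equation}

Now let $p$ be the probability of the event in the lemma, and choose a tuple in~$I^r$ uniformly at random. On that event, the corresponding families violate~\eqref{eq:sample} with probability at least $0.9$, again by Hoeffding's inequality. The tuple satisfies the domination inequality with probability at least $0.9$. Hence $0.8p\le2\theta$.
\end{proof}

\subsection{Embedding into robust graphs}

\begin{definition}[robust]
Let $\lambda<d\le\frac12$. A pair $(s,t)$ of numbers is \emph{$(d,\lambda)$-large} if $\min\{s,t\}\ge d-\lambda$ and $\max\{s,t\}\ge\frac12-\lambda$. A bipartite graph on $V\dcup W$ is \emph{$(d,\lambda,\theta)$-dense} if $e(S,T)\ge\theta|V||W|$ for all $S\subset V$ and $T\subset W$ such that $(\|S\|,\|T\|)$ is $(d,\lambda)$-large. It is \emph{$(d,\nu)$-robust} if it is $(d,\nu,\nu)$-dense and $\|N(v)\|\ge d$ for every vertex~$v$.
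\end{definition}

\begin{proposition}\label{prop:inherit}
Consider a $(d,\lambda,\theta)$-dense graph on $V\dcup W$ with $0<\theta\le10^{-3}$. Let $(w_i)_{i\in I}$ be random vertices of~$W$, defined on the whole probability space and $\lceil\theta^{-4}\rceil$-dominated by the uniform distribution. With probability at least $1-3\theta$, the graph on $V\dcup I$ that joins each~$i$ to $N(w_i)$ is $(d,\lambda-4\theta,\theta^3)$-dense.
\end{proposition}

\begin{proof}
Let $h(s)$ be the least~$t$ such that $(s,t)$ is $(d,\lambda)$-large, and $h(s):=1$ if there is none. For $S\subset V$, the vertices~$w$ with $\|N(w)\cap S\|<\theta$ send fewer than $\theta|V||W|$ edges to~$S$, so they form at most an $h(\|S\|)$-fraction of~$W$. Apply Lemma~\ref{lem:sample} to $\cC_i:=\{N(w_i)\}$. If $T\subset I$ and $(\|S\|,\|T\|)$ is $(d,\lambda-4\theta)$-large, then $\|T\|\ge h(\|S\|-\theta)+4\theta$. So at least $\theta|I|$ elements of~$T$ have at least $\theta^2|V|$ neighbours in~$S$.
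\end{proof}

The next lemma takes over the roles of both the regularity lemma and the blow-up lemma. For $X^*=Y^*=\emptyset$ it simply states that $H\subset G$. The sets $X^*$ and~$Y^*$ will allow us to attach~$H$ to vertices that were embedded earlier.

\begin{lemma}[general embedding lemma]\label{lem:gel}
There is an absolute constant $C_0\ge1$ such that the following holds for $0<2\nu\le d\le\frac12$, $\eps:=\nu^{C_0}$, $\Delta\ge2$, and $n\ge\eps^{-\Delta}$. Let $G$ be $(d,\nu)$-robust and $H$ be $\Delta$-bounded, where $|X|=|A|$ and $|Y|=|B|$ lie in $[2^{-\Delta}n,n]$. Let $X^*\subset X$ and $Y^*\subset Y$, and suppose that
\[
\bw(H)\le\eps^\Delta n\,,\qquad\Delta(H)\le\eps^\Delta n/\log n\,,\qquad|X^*\cup N_H(X^*)\cup Y^*|\le\eps^\Delta n\,.
\]
For $x\in X^*$ let $I_x\subset A$ satisfy $\|I_x\|\ge1-\eps$. Then there is a random bijection $\phi\colon X\to A$ with the following properties.
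\begin{enumerate}[label={\rm(E\arabic*)}]
\item\label{E1} We always have $\phi(x)\in I_x$ for $x\in X^*$. Any $t$ vertices of~$X^*$ receive prescribed images with probability at most $2(\eps|A|)^{-t}$.
\item\label{E2} For every outcome~$\phi$ and all nonempty sets $L_y\subset B$ with $\sum_{y\in Y^*}1/|L_y|\le\frac12$, the sets $L_y$ with $y\in Y^*$ and $C_y$ with $y\in Y\setminus Y^*$ together have distinct representatives.
\end{enumerate}
\end{lemma}

We prove this lemma in Section~\ref{sec:gel}.

\begin{proof}[Proof of Corollary~\ref{cor:dirac}]
We may assume that $H$ has an edge, so $n\ge\gamma^{-C\Delta}$. Splitting the isolated vertices evenly, we get a bipartition of~$H$ with $|X|,|Y|\ge n/(\Delta+1)-1\ge2^{-\Delta}n$. Partition $V(G)$ randomly into sets $A$ and~$B$ of these sizes. For large~$C$, Hoeffding's inequality shows that with positive probability $\|N(v)\|\ge\frac12+\frac\gamma2$ for all~$v$ in $G[A,B]$. This graph is $(\frac12,\frac\gamma{16})$-robust because $(\frac12-\frac\gamma{16})(\frac\gamma2-\frac\gamma{16})\ge\frac\gamma{16}$. Since $\frac\gamma{16}\ge\gamma^5$, Lemma~\ref{lem:gel} applies if $C$ is large.
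\end{proof}

\section{The proof of the main theorem}\label{sec:proof}

Lemma~\ref{lem:gel} alone gives Theorem~\ref{thm:bht} with $\beta=\gamma^{O(\Delta)}$. To obtain the exponent $\Delta-1$ we use it only with absolute constants $d$ and~$\nu$, and treat non-robust graphs separately. In Sections~\ref{sec:proof}--\ref{sec:H} we fix
\[
d:=10^{-5}\qquad\text{and}\qquad c_1:=d^2/10^4\,.
\]
The lemma for~$G$ splits a non-robust graph into two almost complete pairs and counts the edges between them.

\begin{lemma}[Lemma for $G$]\label{lem:G}
For every $\tau>0$ there are $0<\nu\le\frac14$ and~$n_0$ with the following property. Let $G$ be balanced on $2n\ge2n_0$ vertices with $\delta(G)\ge(\frac12+\gamma)n$ for some $\gamma>0$, and suppose that $G$ is not $(\frac12,\nu)$-robust. Then there are partitions $A=A_1\dcup A_2$ and $B=B_1\dcup B_2$ with $k:=|A_1|-|B_1|\ge0$, and sets $R_i\subset B_i$, such that for $i\in[2]$ and $\Gamma_i:=G[A_i,B_{3-i}\setminus R_{3-i}]$:
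\begin{enumerate}[label={\rm(G\arabic*)}]
\item\label{G1} $|A_i|,|B_i|=(\frac12\pm\tau)n$, and $G[A_i,B_i]$ has minimum degree at least $\frac32dn$ and at most $\tau n^2$ non-edges,
\item\label{G2} each vertex of~$A_i$ has at least $dn/5$ neighbours in~$R_i$, and each vertex of~$R_i$ has at most $\tau n$ non-neighbours in~$A_i$,
\item\label{G3} $e(\Gamma_1)\ge0.24(\gamma n+k/2)n$ and $e(\Gamma_2)\ge0.24(\gamma n-k/2)n$,
\item\label{G4} if $k>0$, then $\Delta(\Gamma_1)\le2dn$.
\end{enumerate}
\end{lemma}

The lemma for~$H$ provides a partition of~$H$ with exactly the same class sizes. All edges between its two halves meet one of the \emph{blocks} $P_0,\dots,P_t\subset Y$. The block~$P_0$ arises from cutting~$H$, and the others correct the class sizes.

\begin{lemma}[Lemma for $H$]\label{lem:H}
Let $H$ be balanced on $2n$ vertices and $\Delta$-bounded. Let $b,f\ge1$, $k\ge0$, and $n_1=(\frac12\pm\frac1{100})n$ be integers with $\bw(H)\le b$. Set $t:=\lceil(k+4b)/f\rceil$ and suppose that $M:=k+4b+10bt\le n/20$. Then there are partitions $X=X_1\dcup X_2$ and $Y=Y_1\dcup Y_2$ and possibly empty sets $P_0,\dots,P_t\subset Y$ as follows. Write $Z_j:=N_H(P_j)$ and $Q_j:=N_H(Z_j)\setminus P_j$, let $P,Z,Q$ be the respective unions over~$j$, and set $X^*:=N_H(Q)\setminus Z$.
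\begin{enumerate}[label={\rm(H\arabic*)}]
\item\label{H1} $|X_1|=n_1$, $|Y_1|=n_1-k$, and $N_H(Y_i\setminus P)\subset X_i$ for $i\in[2]$.
\item\label{H2} $P_0\subset Y_2$, $|P_0|\le4b$, and each vertex of~$P_0$ has at most $\Delta-1$ neighbours in~$X_1$.
\item\label{H3} There is $\iota\in[2]$, with $\iota=1$ if $k>4b$, such that $P_j\subset Y_{3-\iota}$, $Z_j\subset X_\iota$, and $|P_j|\le f$ for all $j\ge1$.
\item\label{H4} The sets $P_j\cup Z_j\cup Q_j\cup N_H(Q_j)$ are pairwise disjoint. Moreover, $|P|\le k+8b$, $|P\cup Z|\le22M$, and $|Q\cup X^*\cup N_H(X^*)|\le40bt$.
\end{enumerate}
\end{lemma}

The third lemma embeds a single block across a sparse pair. The quantities~$\Psi_y$ in it measure how hard it will be to embed the vertices next to the block later on.

\begin{lemma}[crossing lemma]\label{lem:cross}
Let $|A|=|B|=n$, $0<\rho,\sigma\le1$, and $q\in[\Delta]$. Let $A'_1,A'_2\subset A$ be disjoint and $B',R_1,R_2\subset B$. Suppose that each vertex of~$B'$ has at least $dn$ neighbours in~$A'_2$, each vertex of~$A'_i$ has at least $dn/5$ neighbours in~$R_i$, and
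\[
e(A'_1,B')\ge\tfrac1{20}\max\{\rho n^2,\sigma|A'_1|n\}\,.
\]
Let $H$ be $\Delta$-bounded, $P\subset Y$, and $Z=N_H(P)=Z^1\dcup Z^2$, where $|P|\le\lceil c_1^\Delta\sigma^qn\rceil$ and $|Z|\le c_1\rho n$. Suppose that each vertex of~$P$ has at most $q$ neighbours in~$Z^1$, and that the sets $Q^i:=N_H(Z^i)\setminus P$ are disjoint.

Then there are $w_i\in R_i$ and an embedding~$\psi$ of $H[P\cup Z]$ with $\psi(P)\subset B'$ and $\psi(Z^i)\subset A'_i\cap N(w_i)$ such that
\[
\sum_{y\in Q^1\cup Q^2}\Psi_y\le2(20/d)^{\Delta+1}\,|Q^1\cup Q^2|/n\,.
\]
Here, for $y\in Q^i$ with $\ell$ neighbours outside~$Z$,
\[
\Psi_y:=n^{-\ell}\sum_{\ba\in N(w_i)^\ell}\big|R_i\cap N\big(\psi(N_H(y)\cap Z)\big)\cap N(\ba)\big|^{-1}\,.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps:=(d/4)^{C_0}$ and $\tau:=\eps/1000$, and let $\nu$ and~$n_0$ be given by Lemma~\ref{lem:G}. Choose $c>0$ sufficiently small compared with all these absolute constants. We may assume that $b:=\bw(H)\ge1$. Since $\gamma\le\frac12$, we have
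\[
n\ge c^{-\Delta/2}\,,\qquad b\le c^{\Delta/2}n\,,\qquad\Delta b\le2c\gamma n\,.
\]
If $G$ is $(\frac12,\nu)$-robust, then Lemma~\ref{lem:gel} gives $H\subset G$. Otherwise we apply Lemma~\ref{lem:G} and set $\rho:=\gamma+k/(2n)$ and $f_0:=\lceil(c_1\rho)^\Delta n\rceil$.

\step{The size of the blocks.}
Let $A^+$ be the set of vertices in~$A_1$ of degree at least $dn/\Delta$ in~$\Gamma_1$. We distinguish three cases.
\begin{enumerate}[label={\sl Case \arabic*.},leftmargin=*]
\item $k\le4b$. Set $A_i^\circ:=A_i$ for $i\in[2]$, $\sigma:=\rho$, and $f:=f_0$.
\item $k>4b$ and $A^+$ meets at most half the edges of~$\Gamma_1$. Set $A_1^\circ:=A_1\setminus A^+$, $\sigma:=\rho$, and $f:=f_0$.
\item Otherwise. Set $A_1^\circ:=A^+$, $\sigma:=\max\{\rho,d/\Delta\}$, and $f:=\max\{f_0,b\}$.
\end{enumerate}
Whenever $A_i^\circ$ is defined, let $\Gamma_i^\circ:=G[A_i^\circ,B_{3-i}\setminus R_{3-i}]$. By~\ref{G3},
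\begin{equation}\label{eq:edges}
e(\Gamma_i^\circ)\ge\tfrac1{10}\max\{\rho n^2,\sigma|A_i^\circ|n\}\,.
\end{equation}
We always have $f\le\lceil(c_1\sigma)^\Delta n\rceil$, since in Case~3 we have $(c_1\sigma)^\Delta\ge c_1^\Delta(d/\Delta)\gamma^{\Delta-1}\ge b/n$. As $k+4b\le3\rho n$, the number $t=\lceil(k+4b)/f\rceil$ satisfies
\begin{equation}\label{eq:bt}
bt\le b+3\rho n\,\frac{(c\rho)^{\Delta-1}}{(c_1\rho)^\Delta}\le c^{\Delta/3}n\,.
\end{equation}
Hence $M=k+4b+10bt\le3\tau n$, and we can apply Lemma~\ref{lem:H} with $n_1:=|A_1|$. We will map $X_i$ to~$A_i$ and $Y_i$ to~$B_i$.

\step{Embedding the blocks.}
We claim that, however $P$ is mapped to~$B$ and $Z$ to~$A$, their images meet at most $\rho n^2/20$ edges of~$\Gamma_i^\circ$. In Case~1 this follows from $|P\cup Z|\le24\Delta b\le48c\rho n$. In Case~2 we have $|P|\le3k$ and $|Z|\le3\Delta k$, so by~\ref{G4} at most $9dkn$ edges are met. In Case~3 we have $f\ge b$ and thus $M\le25k$, so at most $22M\cdot2dn\le1100dkn$ edges are met. The claim follows since $k\le2\rho n$.

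We now embed the graphs $H[P_j\cup Z_j]$ one after another with Lemma~\ref{lem:cross}. For $j=0$ we let $A'_1$, $A'_2$, and~$B'$ consist of the unused vertices in $A_1^\circ$, $A_2$, and $B_2\setminus R_2$, and take $Z^i:=Z_j\cap X_i$ and $q:=\Delta-1$. For $j\ge1$ we do the same with $q:=\Delta$, interchanging the indices $1$ and~$2$ if $\iota=2$, which happens only in Case~1.

The hypotheses on~$G$ hold by~\eqref{eq:edges} and the claim, and by \ref{G1}, \ref{G2}, and $|P\cup Z|\le66\tau n$. Those on~$H$ follow from \ref{H1}--\ref{H4}, our bound on~$f$, and
\[
4b\le c_1^\Delta\sigma^{\Delta-1}n\,,\qquad|Z_j|\le4\Delta b+\Delta(c_1\rho)^\Delta n\le c_1\rho n\,.
\]
We obtain vertices $w_{j,i}\in R_i$ and an embedding~$\psi$ of $H[P\cup Z]$ that avoids $R_1\cup R_2$. By \ref{H4} and~\eqref{eq:bt},
\begin{equation}\label{eq:Psi}
\sum_{y\in Q}\Psi_y\le80(20/d)^{\Delta+1}c^{\Delta/3}\,.
\end{equation}

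\step{Embedding the rest.}
Fix $i\in[2]$. Let $H_i:=H[X_i\setminus Z,Y_i\setminus P]$, and let $G_i$ be the unused part of $G[A_i,B_i]$. Corresponding colour classes of $H_i$ and~$G_i$ have the same size, which is at least $0.49n$. The graph~$G_i$ is $(d,d/4)$-robust by~\ref{G1}, because the two numbers in a $(d,d/4)$-large pair have product at least~$d/3$.

Each $x\in X^*\cap X_i$ has neighbours in exactly one~$Q_j$, and we let $I_x$ be the set of neighbours of $w_{j,i}$ in $V(G_i)$. By \ref{G2}, \ref{H4}, and~\eqref{eq:bt}, Lemma~\ref{lem:gel} applies to $G_i$ and~$H_i$ with the sets $X^*\cap X_i$ and $Q\cap Y_i$. Let $\phi$ be the resulting random bijection. For $y\in Q\cap Y_i$ let $L_y$ be the set of vertices in~$R_i$ that are adjacent to the images, under $\psi$ or~$\phi$, of all neighbours of~$y$ in~$H$. It contains $w_{j,i}$ if $y\in Q_j$. By \ref{E1} and~\eqref{eq:Psi},
\[
\Exp\sum_{y\in Q\cap Y_i}\frac1{|L_y|}\le2(4/\eps)^\Delta\sum_{y\in Q}\Psi_y\le\frac12\,.
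\]
Fix an outcome~$\phi$ for which the sum is at most~$\frac12$. Then \ref{E2} provides images for $Y_i\setminus P$. Since the vertices of $Y_i\setminus(P\cup Q)$ have all their neighbours in~$H_i$, doing this for $i=1,2$ completes the embedding of~$H$.
\end{proof}

\section{A partition of $G$ into two dense pairs}\label{sec:G}

To prove the Lemma for~$G$ we start from a sparse pair that witnesses non-robustness and then move a few vertices.

\begin{proof}[Proof of Lemma~\ref{lem:G}]
Let $\nu$ be sufficiently small and $n$ large. Since $G$ is not robust, there are $A_1\subset A$ and $B_2\subset B$ of size $\lceil(\frac12-\nu)n\rceil$ with $e(A_1,B_2)<\nu n^2$. Let $A_2$ and~$B_1$ be their complements. As $\delta(G)\ge n/2$, each pair $(A_i,B_i)$ has at most $2\nu n^2$ non-edges. Hence only $O(\nu n)$ vertices have fewer than $n/5$ neighbours in their own pair. We move all of these to the other pair. Now both pairs have minimum degree at least $n/5-O(\nu n)$. After interchanging the indices if necessary, we have $0\le k=O(\nu n)$.

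As long as $k>0$ and some vertex has degree more than $2dn$ in $G[A_1,B_2]$, we move it to the other pair. Each move decreases~$k$ by one, so there are $O(\nu n)$ moves. At the end \ref{G1} and~\ref{G4} hold, and both pairs have $O(\nu n^2)$ non-edges.

In $G[A_1,B_2]$ the vertices of~$A_1$ have degree at least $\delta(G)-|B_1|$, and those of~$B_2$ have degree at least $\delta(G)-|A_2|$. These bounds sum to at least $2\gamma n+k$, so $e(A_1,B_2)\ge0.48(\gamma n+k/2)n$. In the same way $e(A_2,B_1)\ge0.48(\gamma n-k/2)n$.

All but $O(\nu n/\tau)$ vertices of~$B_i$ have at most $\tau n$ non-neighbours in~$A_i$. Put each of them into~$R_i$ independently with probability~$\frac14$. Then \ref{G2} holds with probability $1-o(1)$. With probability at least~$\frac12$ the set~$R_i$ meets at most half the edges of $G[A_{3-i},B_i]$, which gives~\ref{G3}.
\end{proof}

\section{Distributing $H$ among the two pairs}\label{sec:H}

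\subsection{The proof of the Lemma for $H$}

We cut~$H$ at no more than two places of its bandwidth ordering, and then transfer some runs of vertices of~$Y$ to the other side.

\begin{proof}[Proof of Lemma~\ref{lem:H}]
Identify $V(H)$ with $[2n]$ by a bandwidth labelling. A cyclic interval of length $2n_1$ contains $n_1$ vertices of~$X$ on average, and this number changes by at most one when the interval is shifted. So some cyclic interval~$J_1$ contains exactly $n_1$ vertices of each of $X$ and~$Y$. Let $J_2$ be its complement and $X_i:=X\cap J_i$. In the linear order, $J_1$ and~$J_2$ are separated by at most two \emph{cuts}.

Put an isolated vertex $y\in Y\cap J_i$ into~$Y_i$. Put any other $y\in Y$ into~$Y_1$ if $N_H(y)\subset X_1$, and into~$Y_2$ otherwise. Let $P_0$ consist of the vertices with neighbours in both $X_1$ and~$X_2$. The set~$P_0$ and all vertices of $Y_i\setminus J_i$ are among the at most $4b$ vertices within $b$ labels of a cut. This gives~\ref{H2}, and $|Y_1|=n_1-k+k'$ with $|k'-k|\le4b$.

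Let $\iota:=1$ if $k'\ge0$ and $\iota:=2$ otherwise. Discard from~$J_\iota$ the labels within $10b$ of a cut. One of the at most two remaining intervals contains at least $n/5$ vertices of~$Y$, and hence at least $n/(10M)$ disjoint runs of $M$ consecutive vertices of~$Y$. One of these runs spans at most $20M$ labels. In it we choose sets $P_1,\dots,P_t$ of total size $|k'|\le k+4b$, each consisting of at most $f$ consecutive vertices of~$Y$, and skip $10b$ vertices of~$Y$ after each of them. Moving these sets to $Y_{3-\iota}$ gives \ref{H1} and~\ref{H3}.

The gaps ensure the disjointness in~\ref{H4}. Further, $|P|\le k+8b\le M$ and $|Z|\le(20M+2b)+8b\le21M$. The set~$Q_0$ and its first two neighbourhoods lie within $5b$ labels of a cut. For $j\ge1$ the set~$Q_j$ lies in the two intervals of length $2b$ next to the span of~$P_j$, so together with its first two neighbourhoods it has at most $12b$ vertices. In total this gives at most $20b+12bt\le40bt$ vertices.
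\end{proof}

\subsection{Embedding a block}

The anchor of a block is chosen with a bias towards large degree. This bias cancels the cost of the $q$ crossing edges at each vertex.

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Let $B^+$ be the set of vertices in~$B'$ with at least $\rho n/40$ neighbours in~$A'_1$. It meets at least half the edges of $G[A'_1,B']$. With $p_v:=|N(v)\cap A'_1|/|A'_1|$, convexity gives
\[
W:=\sum_{v\in B^+}p_v^q\ge(\sigma/40)^qn\,.
\]
Choose $u\in B^+$ with probability $p_u^q/W$ and set $U_i:=N(u)\cap A'_i$. Then $|U_i|\ge d\rho n$, so $|Z|\le d|U_i|/20$. By double counting, at least $dn/10$ vertices of~$R_i$ have at least $d|U_i|/10$ neighbours in~$U_i$. Choose $w_i$ uniformly among them, and map~$Z^i$ to $U_i\cap N(w_i)$ by a uniformly random injection. Each vertex, in turn, has at least $d|U_i|/20$ choices.

Let $y\in P$ have $q_i$ neighbours in~$Z^i$, so $q_1\le q$. The probability that $u=v$ and these neighbours have prescribed images is at most
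\[
\frac{p_v^q}W\Big(\frac{20}{dp_v|A'_1|}\Big)^{q_1}\Big(\frac{20}{d^2|A'_2|}\Big)^{q_2}\le\frac{(800/d^2)^\Delta}{\sigma^qn}\cdot\frac1{|A'_1|^{q_1}|A'_2|^{q_2}}\,.
\]
Lemma~\ref{lem:anchor} with $t=1$ and $g(z)=1/z$ gives $\Exp|C_y\cap B'|^{-1}\le(800/d^2)^\Delta/(\sigma^qn)$. If $|P|\ge2$, then $|P|\le2c_1^\Delta\sigma^qn$, and these expectations sum to at most~$\frac14$. By Proposition~\ref{prop:hall} we can then embed~$P$ into~$B'$ with probability at least~$\frac34$. If $|P|=1$, we can always use~$u$.

Now let $y\in Q^i$ and condition on~$u$. Choose $\ell$ further vertices of~$A$ independently and uniformly, and let $\cE$ be the event that they lie in $N(w_i)$. Apply Lemma~\ref{lem:anchor} with the anchor~$w_i$ and $R=R_i$, using the set~$U_i$ for each embedded neighbour of~$y$ and the set~$A$ for each further vertex. This gives $\Exp\Psi_y\le\frac{10}{dn}(20/d)^\Delta$. So the required bound on $\sum\Psi_y$ holds with probability at least~$\frac12$, and some outcome has both properties.
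\end{proof}

\section{Embedding $H$ into a robust graph}\label{sec:gel}

In this section we prove Lemma~\ref{lem:gel}. We cut~$H$ into segments and give each segment a random pair of anchors, from a distribution under which both $A$ and~$B$ are used evenly. Two anchors are needed to make small candidate sets sufficiently rare. As in the blow-up lemma~\cite{KSS}, a small buffer is held back and embedded by a matching argument. A uniformly random embedding of one colour class followed by Hall's theorem is used for almost complete host graphs by Allen, B\"ottcher, Skokan, and Sudakov~\cite{ABSS}.

Throughout this section $0<2\nu\le d\le\frac12$ are arbitrary, $G$ is $(d,\nu)$-robust, and $K:=\lceil\nu^{-10}\rceil$.

\subsection{Choosing the anchors}

\begin{lemma}\label{lem:dist}
There is a random triple $(u,u',a)\in B\times B\times A$ with $u,u'\in N(a)$ such that
\begin{enumerate}[label={\rm(A\arabic*)}]
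\item\label{A1} $u$ is uniform on~$B$ and $a$ is uniform on~$A$,
\item\label{A2} $(u,u')$ takes each value with probability at most $K/|B|^2$, and the conditional distribution~$\mu$ of~$a$ given $(u,u')$ is everywhere at most $K/|A|$,
\item\label{A3} $\Exp\big[\one_{u\notin S}\|N(a)\cap S\|\big]\ge\|S\|(1-\|S\|)/K$ for all $S\subset B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta:=\nu d^2/4$ and $\lambda:=\nu/4$. For each $u\in B$ start from $G[N(u),B]$ and repeatedly delete a vertex of~$A$ with fewer than $\eta|B|$ remaining neighbours, or a vertex of~$B$ with fewer than $\eta|A|$. Let $A_u$ and~$B_u$ be the classes that are left. At most $2\eta|A||B|$ edges are lost, so $\|N(u)\setminus A_u\|\le2\eta/d\le\nu/2$. Since $d^2/2-2\eta/d\ge\eta$, every $v$ with $\|N(u)\cap N(v)\|\ge d^2/2$ lies in~$B_u$.

Fix $a\in A$ and suppose that $W:=\{u\in N(a):a\notin A_u\}$ is nonempty. By the Cauchy--Schwarz inequality, $\|N(u)\cap N(v)\|$ has average at least~$d^2$ over $(u,v)\in W^2$. So for some $u\in W$ at least $d^2|W|/2$ vertices of~$W$ lie in~$B_u$. They are neighbours of the deleted vertex~$a$, whence $\|W\|\le2\eta/d^2=\nu/2$.

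Thus, in passing to the graph~$G'$ of all edges $au$ with $a\in A_u$, each $\|N(v)\|$ decreases by at most $\nu/2$. For $S\subset A$ and $T\subset B$ with $s=\|S\|$ and $t=\|T\|$ we claim that
\begin{equation}\label{eq:cut}
e_{G'}(S,T)\ge\lambda|S||T|\qquad\text{if }s+t\ge1-\lambda\,.
\end{equation}
By symmetry let $s\le t$. If $s\ge d-\nu$, then $(s,t)$ is $(d,\nu)$-large, and $e_{G'}(S,T)\ge\frac\nu2|A||B|$. Otherwise each vertex of~$S$ has at least $(d-\frac\nu2-s-\lambda)|B|\ge\lambda|B|$ neighbours in~$T$ in the graph~$G'$.

By the max-flow min-cut theorem with lower bounds (Hoffman's theorem), there is a probability distribution~$p$ on $E(G')$ with uniform marginals and with $\lambda\le p|A||B|\le1/\lambda$, provided that for all $S$ and~$T$
\[
\lambda^{-1}e_{G'}(S,T)-\lambda\, e_{G'}(A\setminus S,B\setminus T)\ge(s+t-1)|A||B|\,.
\]
This is clear if $s+t<1-\lambda$. Otherwise it follows from~\eqref{eq:cut} and $st-(1-s)(1-t)=s+t-1$.

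Choose $au$ according to~$p$, and then $u'$ uniformly from $N(a)\cap B_u$. This gives~\ref{A1}. Each possible triple has probability between $\lambda/(|A||B|^2)$ and $1/(\lambda\eta|A||B|^2)$, and each possible pair $(u,u')$ lies in at least $\eta|A|$ possible triples. As $K\ge(\lambda\eta)^{-2}$, we get~\ref{A2}.

For~\ref{A3} we count the paths of length two in~$G'$ between $S\subset B$ and $B\setminus S$. For this count we may assume $\|S\|\le\frac12$. Let $A'$ be the set of vertices with at least $\lambda|B\setminus S|$ neighbours in $B\setminus S$ in~$G'$. Applying~\eqref{eq:cut} to $A\setminus A'$ and $B\setminus S$ shows that $\|A'\|\ge1-\|S\|$. A second application gives $e_{G'}(A',S)\ge\lambda|S||A|/2$. So there are at least $\lambda^2|S||B\setminus S||A|/2$ paths. Each contributes at least $\lambda/(|A||B|^2)$ to the expectation, and $\lambda^3/2\ge1/K$.
\end{proof}

\begin{lemma}\label{lem:cand}
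Choose $(u,u')$ as in Lemma~\ref{lem:dist}, and let $C$ be the common neighbourhood of $k\le\Delta$ independent samples from~$\mu$. For all $\theta>0$ and $S\subset B$ with $\|S\|=s$ we have
\begin{align}
\Prob\big[u\in S,\ \|C\cap S\|<\theta\big]&\le K^\Delta\theta\,,\label{eq:c1}\\
\Prob\big[\|C\cap S\|<\theta\big]&\le(1-s)(1-sK^{-\Delta})+2K^\Delta\theta\,.\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
The first bound is Lemma~\ref{lem:anchor} with $t=1$, $R=S$, $\Lambda=K^\Delta/|B|$, and $g(z)=\one_{z<\theta|B|}$. For the second, let $v\in B$ be uniform and independent of everything else. The event that $u\notin S$ and $v\in S$ has probability $s(1-s)$. Conditional on it, $\mu(N(v))$ has expectation at least $1/K$ by~\ref{A3}. Jensen's inequality gives
\[
\Exp\big[\one_{u\notin S}\|C\cap S\|\big]=\Exp\big[\one_{u\notin S}\one_{v\in S}\,\mu(N(v))^k\big]\ge s(1-s)K^{-\Delta}\,.
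\]
Hence $\Prob[u\notin S,\ \|C\cap S\|\ge\theta]\ge s(1-s)K^{-\Delta}-\theta$. Together with~\eqref{eq:c1} this proves~\eqref{eq:c2}.
\end{proof}

The last preparatory lemma serves to link consecutive segments.

\begin{lemma}\label{lem:link}
For all nonempty $U,U'\subset A$ there are at least $\nu^3|B|^2$ pairs $(v,v')\in B^2$ with $|N(v)\cap U|\ge\nu|U|$, $|N(v')\cap U'|\ge\nu|U'|$, and $\|N(v)\cap N(v')\|\ge\nu^3$.
\end{lemma}

\begin{proof}
Let $T$ and~$T'$ be the sets of vertices that satisfy the first and the second condition. Double counting gives $\|T\|,\|T'\|\ge d-\nu$. By robustness, fewer than $(\frac12-\nu)|A|$ vertices have fewer than $\nu|B|$ neighbours in~$T$, and the same holds for~$T'$. So there are at least $2\nu^3|A||B|^2$ walks of length two from $T$ to~$T'$. The pairs that violate the third condition account for at most $\nu^3|A||B|^2$ of them.
\end{proof}

\subsection{The proof of the general embedding lemma}

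\begin{proof}[Proof of Lemma~\ref{lem:gel}]
Set
\[
\xi:=K^{-2}\,,\qquad\kappa:=K^{-100\Delta}\,,\qquad m:=\kappa^{-70}\,,\qquad b:=\lfloor\eps^\Delta n\rfloor\,,
\]
and choose $C_0$ so that $\eps^\Delta\le\kappa^{1000}$. Then $\kappa\ge n^{-1/1000}$. Therefore each use of the Chernoff and Hoeffding bounds in Steps 1 and~3 has failure probability at most $e^{-\sqrt n}$. We describe a random construction of~$\phi$ that succeeds with probability at least~$\frac12$.

\step{Step 1. Preparing $G$ and $H$.}
Let $A_0$ be a random subset of~$A$ of size $\lceil\kappa^{18}|A|\rceil$, and let $\alpha:=\|A_0\|$. Listed in random order, its elements are $\xi^{-4}$-dominated by the uniform distribution. By Proposition~\ref{prop:inherit} and Hoeffding's inequality we can fix~$A_0$ such that $G[A_0,B]$ is $(d,\nu-4\xi,\xi^3)$-dense and
\begin{equation}\label{eq:A0}
|\mu(A_0)-\alpha|\le\kappa^{22}\,,\qquad|N(v)\cap A_0|\ge(d-\xi)|A_0|
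\end{equation}
for each of the at most $n^2$ distributions~$\mu$ in~\ref{A2} and each $v\in B$.

Identify the vertices of~$H$ with their labels in a bandwidth labelling. Cut $V(H)$ after the labels $z_1<\dots<z_{m-1}$ into $m$ \emph{segments} of as equal lengths as possible. These lengths lie between $6b$ and $3n/m$. The \emph{linking} vertices are those of~$Y$ in some interval $(z_j-2b,z_j+2b]$ and those of~$X$ in some $(z_j-3b,z_j+3b]$. A vertex of~$X$ is \emph{special} if it is linking or in~$X^*$. A vertex of~$Y$ is \emph{special} if it is linking, in~$Y^*$, or adjacent to a special vertex of~$X$. At most $\kappa^{900}n$ vertices are special or have a special neighbour.

At least half the vertices of~$X$ have degree at most $\Delta2^{\Delta+1}\le K^\Delta$. Among them we greedily choose a \emph{buffer}~$X'$ of $|A_0|+\lceil2\kappa^{20}|A|\rceil$ vertices with disjoint neighbourhoods such that $X'\cup N_H(X')$ contains no special vertex. The vertices that are neither special nor in $X'\cup N_H(X')$ are \emph{ordinary}. Let $X_j$ and~$Y_j$ be the sets of ordinary vertices of $X$ and~$Y$ in segment~$j$. Then $N_H(Y_j)\subset X_j$, and all but at most $\kappa^3|B|$ vertices of~$Y$ are ordinary. If $x\in X'$ lies in segment $j=j(x)$, then all vertices at distance two from~$x$ lie in~$X_j$.

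\step{Step 2. Anchors and special vertices.}
For $j\in[m]$ choose $(u_j,u'_j)$ independently as in Lemma~\ref{lem:dist}. Let $\mu_j$ be the corresponding distribution on $U_j:=N(u_j)\cap N(u'_j)$. By~\ref{A2} we have $\|U_j\|\ge1/K$. For $j<m$ choose $(v_j,v'_j)$ uniformly among the pairs that Lemma~\ref{lem:link} provides for $U_j$ and~$U_{j+1}$.

The \emph{target} of a non-linking vertex of~$X$ in segment~$j$ is~$U_j$. The target of a linking vertex $x\in X$ is
\[
\begin{cases}
U_j\cap N(v_j)&\text{if }x\in(z_j-3b,z_j-b],\\
N(v_j)\cap N(v'_j)&\text{if }x\in(z_j-b,z_j+b],\\
N(v'_j)\cap U_{j+1}&\text{if }x\in(z_j+b,z_j+3b].
\end{cases}
\]
The anchor of $y\in Y$ is~$v_j$ if $y\in(z_j-2b,z_j]$, and $v'_j$ if $y\in(z_j,z_j+2b]$. Every other $y$ in segment~$j$ has the two anchors $u_j,u'_j$. In all cases the anchors of~$y$ are completely joined to the targets of the neighbours of~$y$.

All targets have size at least $|A|/K^2$. We map the special vertices $x\in X$ one by one to a uniformly random unused vertex of their target that lies outside~$A_0$, and inside~$I_x$ if $x\in X^*$. There are always at least $|A|/(2K^2)$ choices.

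\step{Step 3. Ordinary vertices.}
Let $n_j:=|X_j|+\kappa^{20}|A|/m\le4n/m$, and for $a\in A$ let
\[
\lambda(a):=\sum_jn_j\mu_j(a)\,,\qquad\lambda'(a):=\frac{|A|}{|B|}\sum_j|Y_j|\mu_j(a)\,.
\]
By~\ref{A1} and the size of the buffer, $\Exp\lambda(a)\le1-\alpha-\kappa^{20}$ and $1-\kappa^3\le\Exp\lambda'(a)\le1$. Both sums have independent terms in $[0,\kappa^{69}]$, and hence variance at most~$\kappa^{69}$. Call $a$ \emph{exceptional} if $\lambda(a)>1-\alpha$ or $\lambda'(a)<1-\xi$. By the inequalities of Chebyshev and Markov, with probability at least $1-\kappa$ there are at most $\kappa^{22}|A|$ exceptional vertices. Assume that this is so.

Every unused non-exceptional vertex $a\notin A_0$ now independently joins at most one of the clusters $A_1,\dots,A_m$, namely~$A_j$ with probability $n_j\mu_j(a)/(1-\alpha)$. By \ref{A2} and~\eqref{eq:A0} we have $\Exp|A_j|=(1\pm4K\kappa^{22})n_j$. By the Chernoff bound, with probability at least $1-\kappa$ all $j\in[m]$ and $v\in B$ satisfy
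\begin{equation}\label{eq:clusters}
|A_j|=(1\pm\kappa^{21})n_j\,,\qquad|N(v)\cap A_j|\ge\big(\mu_j(N(v))-\xi\big)|A_j|\,.
\end{equation}
Let $\cE$ be the event that the bound on the exceptional vertices and~\eqref{eq:clusters} hold. On~$\cE$ we have $|A_j|\ge|X_j|$, and we map each~$X_j$ to~$A_j$ by an independent uniformly random injection.

Consider $t\le\kappa^{-17}$ distinct vertices $x_i\in X_{j_i}$. Conditional on any outcome of Step~2,
\begin{equation}\label{eq:dom}
\Prob[\cE,\ \phi(x_i)=a_i\text{ for all }i]\le\prod_{i=1}^t\frac{n_{j_i}\mu_{j_i}(a_i)/(1-\alpha)}{(1-\kappa^{21})n_{j_i}-t}\le2\prod_{i=1}^t\mu_{j_i}(a_i)\,,
\end{equation}
since $(1+3\alpha)^t\le2$. So up to a factor of two we may compare with the \emph{ideal model}, in which the images of the vertices in~$X_j$ are independent samples from~$\mu_j$. Different segments are independent in that model. Moreover, if $r\le\kappa^{-16}$ vertices are drawn uniformly from~$X'$, or from the ordinary vertices of~$Y$, then two of them lie in the same segment with probability at most $3r^2\kappa^{-19}/m<0.1$. These facts give the $r$-domination that we use below.

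For $x\in X'$ let $\cC_x$ be the family of the sets $N(\phi(N_H(y)\setminus\{x\}))$ with $y\in N_H(x)$. We say that $x$ \emph{accepts} $a\in A$ if $\cC_x$ does not $\kappa^2$-miss $N(a)$. Let $F_0$ be the graph that joins each $x\in X'$ to $N(u_{j(x)})\cap A_0$. We claim that, for each of the following properties, the probability that $\cE$ holds and the property fails is at most $1/20$.
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} Each $v\in B$ lies in~$C_y$ for at least $\kappa|B|$ ordinary vertices~$y$.
\item\label{P2} Each $S\subset B$ with $\kappa^2\le\|S\|\le1-\kappa^2$ is disjoint from~$C_y$ for at most $(1-\|S\|-\kappa^3)|B|$ ordinary vertices~$y$.
\item\label{P3} Each $a\in A$ is accepted by at least $(d-\xi)|X'|$ buffer vertices.
\item\label{P4} $F_0$ is $(d,\nu/2,\xi^9)$-dense and has fewer than $\xi^{10}|X'||A_0|$ edges $xa$ such that $x$ does not accept~$a$.
\end{enumerate}

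For~\ref{P1} condition on the anchors and the clusters. Summing $\lambda'(a)$ over $a\in N(v)$ gives $\sum_j|Y_j|\mu_j(N(v))\ge(d-2\xi)|B|$. By \eqref{eq:clusters} and convexity, the expected number of ordinary~$y$ with $v\in C_y$ is at least $(d-4\xi)^\Delta|B|\ge2\kappa|B|$. Expose the images of the ordinary vertices of~$X$ in order of non-increasing degree. Transposing two possible images of~$x$ affects only~$x$ and at most one later vertex, so the martingale difference at~$x$ is at most $2\deg_H(x)$. Since $\sum_x\deg_H(x)^2\le\Delta(H)\cdot\Delta|B|$, Azuma's inequality bounds the failure probability for~$v$ by
\[
\exp\Big(-\frac{\kappa^2|B|}{8\Delta\cdot\Delta(H)}\Big)\le n^{-2}\,.
\]

For~\ref{P2} apply Lemma~\ref{lem:sample} to the families $\{C_y\}$ with $\theta=\kappa^4$, taking for $h(s)$ the right-hand side of~\eqref{eq:c2}. For $\kappa^2\le s\le1-\kappa^2$ we have
\[
h(s-\theta)+3\theta\le1-s-s(1-s)K^{-\Delta}+3K^\Delta\kappa^4\le1-s-\kappa^3\,.
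\]
For~\ref{P3} apply Lemma~\ref{lem:sample} to the families~$\cC_x$ with $\theta=\kappa$. By~\eqref{eq:c1} and a union bound we may take $h(s)=1-s+K^{2\Delta}\kappa$, and $h(d-\kappa)+3\kappa\le1-d+\xi$.

The first part of~\ref{P4} follows from Proposition~\ref{prop:inherit} applied to $G[A_0,B]$ with $\theta=\xi^3$. By \eqref{eq:dom} and~\eqref{eq:c1} with $S=N(a)$, a given pair $xa$ is a non-accepted edge of~$F_0$ with probability at most $2K^{2\Delta}\kappa^2\le\kappa$. So the second part follows from Markov's inequality. This proves the claim. We continue only if $\cE$ and \ref{P1}--\ref{P4} hold.

\step{Step 4. The buffer.}
Call $x\in X'$ \emph{bad} if it accepts fewer than $(d-2\xi)|A_0|$ vertices of~$A_0$. By \eqref{eq:A0} and~\ref{P4} there are at most $\xi^9|X'|$ bad vertices. We map them one by one to a uniformly random unused vertex of $U_{j(x)}\cap A_0$. This set has size at least $|A_0|/(2K)$ by \ref{A2} and~\eqref{eq:A0}, so there are always at least $|A_0|/(2K^2)$ choices.

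Let $X''$ be the rest of the buffer, let $A''$ be the set of unused vertices of~$A$, and let $n':=|X''|=|A''|$. Then $|X'\triangle X''|$ and $|A_0\triangle A''|$ are at most $\xi^2n'$. By~\ref{P3}, the graph of accepted pairs between $X''$ and~$A''$ has minimum degree at least $(d-3\xi)n'$.

Suppose that this graph has no perfect matching. Then there are $W\subset X''$ and $S\subset A''$ with $|W|+|S|>n'$ and no accepted pair between them. The minimum degree forces $|W|,|S|\ge(d-3\xi)n'$, and one of the two sets is larger than $n'/2$. Hence the relative sizes of $W$ in~$X'$ and of $S\cap A_0$ in~$A_0$ form a $(d,4\xi)$-large pair, which contradicts~\ref{P4}. So we can complete~$\phi$ to a bijection such that each $x\in X''$ accepts $\phi(x)$. In particular, $|C_y|\ge\kappa^2|B|$ for all $y\in N_H(X'')$.

\step{Step 5. Hall's condition for $Y$.}
Let $g(z):=1/z$ for $1\le z<\kappa^2|B|$ and $g(z):=0$ for larger~$z$. Consider $y\notin N_H(X'')$. All its neighbours were mapped to their targets, so $C_y$ contains the anchors of~$y$. We apply Lemma~\ref{lem:anchor} on the event that Step~4 is reached and $y\notin N_H(X'')$, with $R=B$, the set~$A_0$ for a buffer neighbour, and the set~$A$ for all other neighbours.

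If $y$ is linking, then all its neighbours are special, and its anchor takes each value with probability at most $K/|B|$. So we can take $t=1$ and $\Lambda=K(2K^2)^\Delta/|B|$. Otherwise, by \ref{A2}, \eqref{eq:dom}, and the numbers of choices in Steps 2 and~4, we can take $t=2$ and $\Lambda=2K(2K^2)^\Delta/|B|^2$. Thus the sum $\sum_yg(|C_y|)$, taken as zero if Step~4 is not reached, has expectation at most
\[
K(2K^2)^\Delta\Big(\frac{4mb}{|B|}+2\kappa^2\Big)\le\kappa\,.
\]
Altogether, with probability at least~$\frac12$ the construction is completed and $\sum_yg(|C_y|)\le\frac12$. We condition on this event. Then \ref{E1} follows from Step~2.

For~\ref{E2} write $L_y:=C_y$ for $y\notin Y^*$. Suppose that $W\subset Y$ violates Hall's condition. Then $S:=B\setminus\bigcup_{y\in W}L_y$ satisfies $|W|>|B|-|S|$, and in particular $S\ne\emptyset$. By~\ref{P1} we have $|W|\le(1-\kappa)|B|$, so $\|S\|>\kappa$. Since at most $\kappa^3|B|$ vertices of~$Y$ are not ordinary, \ref{P2} now gives $\|S\|>1-\kappa^2$. Hence every $y\in W$ satisfies both $|L_y|<|W|$ and $|L_y|<\kappa^2|B|$. This leads to the contradiction
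\[
1<\sum_{y\in W}\frac1{|L_y|}\le\sum_{y\in Y^*}\frac1{|L_y|}+\sum_{y\in Y}g(|C_y|)\le1\,.\qedhere
\]
\end{proof}

\section{Graphs that cannot be embedded}\label{sec:lower}

We describe one family of host graphs and one family of graphs~$H$. Let $\Gamma$ be a bipartite graph with classes $A_1$ and~$B_2$ of size $g:=\lceil(\frac12+\gamma)n\rceil$ and minimum degree at least $2g-n$. Add sets $B_1$ and~$A_2$ of size $n-g$ and join $A_i$ completely to~$B_i$ for $i\in[2]$. The resulting graph $G(\Gamma)$ has minimum degree at least~$g$ and no edges between $A_2$ and~$B_1$. (Two dense parts joined by a sparse random graph also appear in~\cite{WW}.)

The graph~$H_\ell$ has $Y=Y_1\dcup\dots\dcup Y_\ell$ with parts of as equal sizes as possible, and $X=\{x_1,\dots,x_n\}$, where $|Y|=n\ge\ell+\Delta-1$. Each~$Y_j$ is completely joined to $x_j,\dots,x_{j+\Delta-1}$. We call $x_1,\dots,x_{\ell+\Delta-1}$ the \emph{hubs}. This graph is $\Delta$-bounded. Its maximum degree and, by the order $x_1,Y_1,x_2,Y_2,\dots$, its bandwidth are at most $\Delta(n/\ell+2)$. Since $Y$ lies in one component, any embedding into a balanced bipartite graph on $2n$ vertices maps~$Y$ onto a colour class.

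Part~(b) below adapts the domination argument for spanning trees from~\cite{KSS2}. Part~(c) follows the counting method of Graham, R\"odl, and Ruci\'nski~\cite{GRR}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $p:=100\gamma$. We use that a binomial variable with mean at most $x/7$ is at least~$x$ with probability at most $e^{-x}$.

\step{Part (a).}
Let $\Gamma$ be random with edge probability~$p$, and let $t:=\lceil7p^{\Delta-1}n\rceil$. Since $\gamma^{\Delta-1}n\ge\log n$, with positive probability $\delta(\Gamma)\ge25\gamma n\ge2g-n$ and $\Gamma$ contains no $K_{\Delta-1,t}$. Take $G:=G(\Gamma)$ and $H:=H_\ell$ with $\ell:=\lfloor n/(2t)\rfloor$. Then $|Y_j|\ge2t$ and $\bw(H)\le5\Delta t\le(10^4\gamma)^{\Delta-1}n$.

Suppose that $H\subset G$, where by symmetry $Y$ is mapped onto~$B$. Some vertex is mapped to~$B_1$, so some $\Delta$ consecutive hubs lie in~$A_1$. Whenever $\Delta-1$ neighbours of a part~$Y_j$ lie in~$A_1$, so does the last one. Indeed, otherwise $Y_j$ lies in~$B_2$ and $\Gamma$ contains $K_{\Delta-1,t}$. Hence all hubs lie in~$A_1$. But $|B_2|\ge n/2$, so some~$Y_j$ has at least $t$ vertices in~$B_2$. This again gives a $K_{\Delta-1,t}$ in~$\Gamma$.

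\step{Part (b).}
Let $G$ be random with edge probability~$\frac23$, so that $\delta(G)\ge0.6n$ with probability $1-o(1)$. Take $H:=H_\ell$ with $\ell:=\lfloor\frac14(\frac32)^\Delta\log n\rfloor$. Fix one of the at most $2n^{\ell+\Delta}$ placements of the hubs. By Harris' inequality, a vertex on the other side is adjacent to no $\Delta$ consecutive hubs with probability at least $(1-(\frac23)^\Delta)^\ell\ge n^{-1/2}$. So the placement extends to an embedding with probability at most $e^{-\sqrt n}$, and a union bound applies.

\step{Part (c).}
Set
\[
r:=\lfloor\Delta/2\rfloor-2\,,\quad k:=\lceil\gamma^{-r/5}\rceil\,,\quad M:=\lceil\gamma^{-1}\log k\rceil\,,\quad\ell:=\lfloor k/(2M)\rfloor\,,
\]
and let $n=\ell w$ for a large even~$w$. With positive probability a random bipartite graph with $k$ vertices in each class and edge probability~$p$ has minimum degree at least $50\gamma k$ and density at most $7p$ between any two $M$-sets. Blow up its vertices to clusters of size $\lfloor g/k\rfloor$ or $\lceil g/k\rceil$ to obtain~$\Gamma$, and let $G:=G(\Gamma)$. A distribution with all values at most $1/M$ is a convex combination of uniform distributions on $M$-sets. As clusters have size at most $n/k$, it follows that $\Gamma$ has density at most $7p$ between any two sets of size at least $\frac34w\ge Mn/k$.

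Let $H$ consist of a sequence of $2\ell$ layers of size~$w$. Join any two consecutive layers by a cycle through all their vertices and by $r$ independent uniformly random perfect matchings. Then $H$ is connected, $\Delta(H)\le\Delta$, and
\[
\bw(H)\le2w\le8Mn/k\le16\gamma^{-1}k^{-3/4}n\le\gamma^{3r/20-2}n\le\gamma^{\Delta/20}n\,.
\]
Given an embedding of~$H$, call a layer \emph{heavy} if at least $\frac34w$ of its vertices lie in $A_1\cup B_2$. We show that with probability $1-o(1)$ as $w\to\infty$, in every embedding exactly one of any two consecutive layers is heavy. Then all layers of one colour class are heavy. This is impossible because $g<\frac34n$, so there is no embedding.

Fix two consecutive layers. If neither is heavy, they contain sets of size at least $w/4$ with no edge between them. Such sets exist with probability at most $4^w(\frac34)^{rw/4}=o(1)$. If both are heavy, record for each of their vertices the cluster of~$\Gamma$ that contains it, if any. There are at most $2(k+1)^{2w}$ records. For each record that comes from an injective map with both layers heavy, at most $7pw^2$ pairs of vertices lie in adjacent clusters. Each of the $r$ matchings has to contain $w/2$ of these pairs. So the probability that some record is realised by an embedding is at most
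\[
2(k+1)^{2w}\bigg(\binom{\lfloor7pw^2\rfloor}{w/2}\Big(\frac2w\Big)^{w/2}\bigg)^r\le2\Big(9\gamma^{-2r/5}(8000\gamma)^{r/2}\Big)^w=o(1)\,,
\]
provided that $\gamma_0$ is small enough.
\end{proof}

\section{Concluding remarks}

\noindent
{\bf Bounded bandwidth.}
For $\Delta$-bounded graphs of bounded bandwidth, Theorem~\ref{thm:main} requires minimum degree $n/2+O(n^{1-1/(\Delta-1)})$. This is also sharp. For $s=\Delta-1\ge2$ and a prime power~$q$, the bipartite norm graph of Koll\'ar, R\'onyai, and Szab\'o~\cite{KRS} has classes of size~$q^s$, minimum degree at least $q^{s-1}$, and no $K_{s,s!+1}$. Use it as~$\Gamma$ in the proof of Theorem~\ref{thm:lower}(a), with $n=2q^s-q^{s-1}$ and $t=s!+1$. This gives a host graph of minimum degree $(n+q^{s-1})/2$ that avoids a $\Delta$-bounded graph of bandwidth at most $5\Delta t$.

\smallskip

\noindent
{\bf Bounded degrees in both classes.}
The graphs that force the exponent $\Delta-1$ have degrees larger than~$\Delta$ in~$X$. Under the stronger hypothesis $\Delta(H)\le\Delta$ of Theorem~\ref{thm:bht}, our results place the correct exponent of~$\gamma$ between $\Delta/20$ and $\Delta-1$ for $\Delta\ge100$. Its exact value remains open, as does an analogue of Corollary~\ref{cor:dirac} for graphs~$H$ of higher chromatic number.

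\end{document}
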